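# Data Complexity of Query Entailment With Nominals, Inverses, Counting and Path Expressions

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that entailment of unions of conjunctive queries is coNP-complete in data complexity for description logics that combine nominals, inverse roles and counting. This covers SROIQ, the logic behind OWL 2, whenever no cycle of the query and no negative assertion uses a non-simple role. The result holds for *tame* ZOIQ, a new decidable fragment with path expressions that also contains ZIQ, ZOQ and ZOI. For these three logics the coNP bound extends to all positive two-way regular path queries. Finally, one closed concept changes the picture completely: fixed ontologies and queries then define exactly the primitive recursive languages.

## 1 Introduction

Ontologies let users query incomplete graph data in the light of domain knowledge. They are usually written in description logics (DLs) [Baader et al., 2017]. Two of the most expressive ones are SROIQ [Horrocks et al., 2006], on which OWL 2 is based, and ZOIQ [Calvanese et al., 2009], which has regular path expressions. Both offer nominals (O), inverse roles (I) and counting (Q). Any two of these features admit forest-shaped models rooted at the named individuals. All three together do not.

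Since the data is typically much larger than the ontology and the query, the central measure is *data complexity* [Vardi, 1982]. Satisfiability is NP-complete under this measure for two-variable logic with counting [Pratt-Hartmann, 2009]. Bednarczyk [2024] proved the same for ZIQ, ZOQ and ZOI.

Less is known about querying. Entailment is coNP-hard already below ALC [Schaerf, 1993]. Matching upper bounds exist for SHIQ [Glimm et al., 2008], for SHOQ and SHOI with simple roles in the query [Ortiz et al., 2008], for guarded two-variable logic with counting [Pratt-Hartmann, 2009], and for unary negation with path expressions [Jung et al., 2018]. Each of these lacks one of O, I and Q. For ALCHOIQb, which has all three, Rudolph and Glimm [2010] proved decidability by running two semi-decision procedures in parallel. That argument gives no complexity bound, and we know of no published bound even for a fixed ontology and query.

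### 1.1 Our Contribution and a Proof Overview

We introduce *tame* ZOIQ TBoxes. Roughly, a path whose existence is demanded may not iterate a role whose inverse is subject to an at-most restriction. Universal path expressions are unrestricted. We prove three results.

1. Entailment of unions of conjunctive queries (UCQs) over tame ZOIQ is decidable, and coNP-complete in data complexity (Theorem 1). This settles the data complexity for ALCHOIQb, and for SROIQ under the restrictions stated in the abstract (Corollary 1).
2. For ZIQ, ZOQ and ZOI, the coNP bound holds for all positive two-way regular path queries (Theorem 2). This extends the main result of Bednarczyk [2024] from satisfiability to querying.
3. With closed predicates, data complexity is always primitive recursive, and every primitive recursive language occurs (Theorem 3).

The main step shows that every countermodel has a *core* whose size is independent of the ABox. Each element outside the core has a *substitute*, which looks the same locally, has no additional connections to the core, and can be copied without violating number restrictions in the core. We unravel the countermodel, following substitutes along edges that are counted at their target and original elements along all other edges. Substitutes preserve counting, and original elements preserve the progress of path expressions. The result consists of the ABox, the core, and pieces with boundaries of constant size. Such a model has a short certificate.

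Several ingredients have predecessors. Promoting anonymous elements to nominals is due to Horrocks and Sattler [2007]. Replacing elements by similar ones far from the nominals is the main idea of Rudolph and Glimm [2010], who obtain finitely many new nominals but no bound on their number. Our certificates extend the summaries of Bednarczyk [2024] to queries. Jung et al. [2020] restricted the interaction of Kleene stars and functionality in order to decide satisfiability.

We make no claim about non-tame TBoxes or about finite models. Query entailment is undecidable when nominals, inverses, functionality and transitive closure are freely combined [Ortiz et al., 2010].

## 2 Preliminaries

**Expressive DLs.** A *directed role* is a role name $r$ or its inverse $r^-$. *Simple roles* are built from directed roles with $\cap$, $\cup$ and $\setminus$. ZOIQ-concepts are given by

$$C ::= \bot \mid A \mid \{o\} \mid \neg C \mid C\sqcap C \mid ({\geq}n\ s).C \mid \exists s.\mathsf{Self} \mid \exists\mathfrak A.C,$$

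where $s$ is a simple role and $\mathfrak A$ is an automaton as below. We use the usual semantics and abbreviations. In particular, $\exists s.C$ is $({\geq}1\ s).C$, and $({\leq}n\ s).C$ is $\neg({\geq}n{+}1\ s).C$. The logics ZIQ, ZOQ and ZOI omit, respectively, nominals, inverses, and number restrictions with $n\geq2$.

A TBox $\mathcal T$ is a finite set of inclusions between concepts and between simple roles. An ABox $\mathcal A$ is a finite set of possibly negated assertions $A(a)$, $r(a,b)$ and $a\approx b$. An occurrence of a concept in $\mathcal T$ is *positive* if it lies under an even number of negations, and *negative* otherwise. The left side of an inclusion counts as one negation.

**Automata.** An automaton is an NFA whose transitions are labelled by simple roles or by tests $C?$. A *run* is a sequence of pairs (element, state). Each step either follows a role transition along an edge of that role, or follows a test transition at an element satisfying the test. The concept $\exists\mathfrak A.C$ holds at $x$ if some run leads from $x$ in the initial state to an element of $C$ in a final state. We write $\mathfrak A_p$ for $\mathfrak A$ with initial state $p$. Tests inherit the polarity of the concept $\exists\mathfrak A.C$.

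**Queries.** A *path query* is an existentially closed disjunction of conjunctions of atoms $A(t)$, $r(t,t')$ and $\mathfrak A(t,t')$. Terms are variables or individual names. Automata in queries use directed roles and tests of concept names. Every positive two-way regular path query can be written in this form. A *UCQ* is a path query without automata.

**Problems.** A *countermodel* is a model of $(\mathcal A,\mathcal T)$, finite or infinite, that violates the query $q$. We write $(\mathcal A,\mathcal T)\models q$ if there is none. In data complexity, $\mathcal T$ and $q$ are fixed. "coNP-complete" means that every such problem is in coNP and that some are coNP-hard. Throughout, $\Sigma$ is the set of concept and role names in $\mathcal T$ and $q$.

## 3 Tame TBoxes

We first group the roles that a TBox ties together.

**Definition 1.** Let $\sim$ be the least equivalence on the directed roles of $\Sigma$ that is preserved by inversion and relates any two directed roles occurring in the same simple role or the same role inclusion of $\mathcal T$. Its classes are called *bundles*. A bundle $\beta$ is

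- *used* if it is the bundle of a simple role occurring in a concept of $\mathcal T$;
- *bounded* if it is the bundle of $s$ in a negative occurrence of $({\geq}n\ s).C$ with $n\geq2$;
- *starred* if it is the bundle of a transition on a cycle of $\mathfrak A$, in a positive occurrence of $\exists\mathfrak A.C$;
- *critical* if it is used, its inverse $\beta^-$ is bounded, and $\mathcal T$ contains a nominal.

The TBox is **tame** if no starred bundle is critical. ◀

TBoxes in ZIQ, ZOI and ZOQ have no critical bundles. For ZOQ the reason is that used bundles consist of role names, whereas inverses of bounded bundles consist of inverse roles. TBoxes in ALCHOIQb have no starred bundles. So all of these are tame.

**Example 1.** A tame TBox may demand a $\mathit{parent}^*$-path to a nominal, allow at most two parents, and require some people to have children. Bounding the number of children as well would destroy tameness. ◀

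Tameness does not make ordinary unravelling work.

**Example 2.** Let $f$ be functional. Require that every element has an $f$-successor and a $g$-successor, and that every element except the nominal $o$ has an $f$-predecessor. One model is $\mathbb N$ with $o=0$, $f(i)=i+1$ and $g(i)=2i$. A fresh copy of $2i$ needs copies of $2i-1,\dots,1$, and the last of these gives $o$ a second $f$-successor. Protecting finitely many elements from copying only moves the conflict. Instead, we will let each copy borrow its predecessor from an element far along the chain. ◀

## 4 Cores and Substitutes

Fix $\mathcal T$, $q$ and a model $\mathcal I$ of $\mathcal T$. Let $m\geq2$ exceed all numbers in $\mathcal T$, and let $R\geq1$ bound the number of terms in each disjunct of $q$.

**Types and arcs.** The *type* $\mathrm{tp}(x)$ records which of the following concepts hold at $x$:

- the subconcepts of $\mathcal T$, including tests;
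- all variants $\exists\mathfrak A_p.C$ of its automaton concepts;
- $A$ and $\exists r.\mathsf{Self}$ for $A,r\in\Sigma$.

For a bundle $\beta$, the *label* $\lambda_\beta(x,y)$ is the set of directed roles in $\beta$ that hold for $(x,y)$. It determines every simple role of that bundle on $(x,y)$, and an empty label makes all of them false.

An *arc* of $x$ is a pair $(\beta,y)$ with $y\neq x$ and $\lambda_\beta(x,y)\neq\emptyset$. Its *kind* is $(\beta,\lambda_\beta(x,y),\mathrm{tp}(y))$, and its *reverse* is the arc $(\beta^-,x)$ of $y$. We write $\#_{\mathcal I}(x,\kappa)$ for the number of arcs of $x$ of kind $\kappa$.

For every $x$ we fix a list of distinct *selected* arcs, all in used bundles, as follows.

- **(S1)** For each kind $\kappa$ of a used bundle, select $\min(m,\#_{\mathcal I}(x,\kappa))$ arcs of kind $\kappa$.
- **(S2)** For each $\exists\mathfrak A_p.C$ in $\mathrm{tp}(x)$, fix a shortest witnessing run. If its first step leaves $x$, also select the arc that this step follows.

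The lengths of these lists are bounded in terms of $\mathcal T$ and $q$.

**Balls.** A *position* is a word of list indices. Put $x\cdot\varepsilon=x$, and let $x\cdot wj$ be the target of the $j$-th selected arc of $x\cdot w$, if that arc exists. The *$i$-ball* of $x$ is the map $w\mapsto x\cdot w$ on positions of length at most $i$. Its *shape* consists of $\mathrm{tp}(x)$, the set of defined positions, and the kind of the arc leading to each nonempty position. Shapes do not record whether two positions carry the same element.

**Definition 2.** Given $Z\subseteq\Delta^{\mathcal I}$, write $x\preceq_i y$ if the $i$-balls of $x$ and $y$ have the same shape, and $x\cdot w\in Z$ implies $x\cdot w=y\cdot w$ for all $|w|\leq i$.

The set $Z$ is a **core** if every $x\notin Z$ has a **substitute** $x^\circ\notin Z$ such that:

- **(C1)** $x^\circ\preceq_R x$;
- **(C2)** if a selected arc of $x^\circ$ leads to $z\in Z$ and its reverse has kind $\kappa$, then $\#_{\mathcal I}(z,\kappa)\geq m$. ◀

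Each $\preceq_i$ is a preorder. For $i\geq1$, the relation $x\preceq_i y$ implies both $x\preceq_{i-1}y$ and $x\cdot j\preceq_{i-1}y\cdot j$.

Adding an element to $Z$ can invalidate the substitutes of other elements. We control this with a branching process in the spirit of the sunflower lemma [Erdős and Rado, 1960].

**Lemma 1.** Every finite $Z_0\subseteq\Delta^{\mathcal I}$ is contained in a core of size at most $N(\mathcal T,q,|Z_0|)$. The function $N$ is computable. For fixed $\mathcal T$ and $q$ it is primitive recursive. ◀

*Proof.* All balls in this proof are $R$-balls. Compute from $\mathcal T$ and $q$ a bound $S$ on the number of shapes and a bound $b$ on the number of positions in a shape.

A *pattern* is a shape together with an assignment of elements to some of its positions. These positions are *fixed* and the others are *free*. An element *matches* a pattern if its ball has that shape and extends the assignment. It matches *cleanly* if, in addition, no free position of its ball carries an element of the current set $Z$. A pattern is *good* if it fixes $\varepsilon$ or at least $m$ elements match it cleanly.

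We maintain a set $Z$ and a finite set $\mathcal P$ of patterns with values in $Z$, such that every element matches a member of $\mathcal P$. Initially $Z=Z_0$, and $\mathcal P$ contains each shape with no position fixed.

Suppose that $P\in\mathcal P$ is not good. Add to $Z$ the fewer than $m$ elements that match $P$ cleanly. Every element matching $P$ now has a free position with a value in $Z$; for the added elements this position is $\varepsilon$. Replace $P$ by all its extensions that fix one more position to an element of $Z$. This preserves the invariant. Repeat until all patterns are good.

*Termination.* Let $n_i$ count the patterns in $\mathcal P$ with exactly $i$ fixed positions. Each step decreases $(n_0,\dots,n_b)$ lexicographically. After $t$ steps we have $|Z|\leq|Z_0|+mt$, and every $n_i$ is at most
$$g(t)=S+tb(|Z_0|+mt).$$
We use the standard length bound for such sequences (cf. [Figueira et al., 2011]). Put $H_0(t)=t+1$ and $H_{j+1}(t)=H_j^{\,g(t)+1}(t)$, where the exponent denotes iteration.

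We claim, for $j\leq b+1$, that if the process reaches time $H_j(t)$, then the vectors at times $t$ and $H_j(t)$ differ in their first $b+1-j$ entries. This is clear for $j=0$. For the induction step, suppose that the first $b-j$ entries agree at times $t$ and $H_{j+1}(t)$. They are then constant in between. By the induction hypothesis, the next entry drops in each of $g(t)+1$ consecutive periods, although it starts at a value at most $g(t)$. This is impossible.

Empty prefixes cannot differ, so the process stops before time $H_{b+1}(0)$. Take $N=|Z_0|+mH_{b+1}(0)$. For fixed $b$ this is primitive recursive in $|Z_0|$.

*The final set is a core.* Let $x\notin Z$ match $P\in\mathcal P$. Then $P$ does not fix $\varepsilon$, so distinct elements $x_1,\dots,x_m$ match it cleanly. Put $x^\circ=x_1$. This element lies outside $Z$. Every position of its ball with a value in $Z$ is fixed, which gives (C1).

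If the $j$-th selected arc of $x^\circ$ leads to $z\in Z$, then position $j$ is fixed. So the $j$-th arcs of all $x_i$ lead to $z$. They have the same bundle and label, and the $x_i$ have the same type. Their reverses witness (C2). ∎

## 5 Unravelling Around a Core

**Definition 3.** An interpretation $\mathcal J$ is **$N$-split** if it has a subset $Z$ of at most $N$ elements, including the nominals of $\mathcal T$, with the following property. Let $D$ consist of $Z$ and the elements named in $\mathcal A$ or $q$. Then the elements outside $D$ can be divided into disjoint sets $V_d$, for $d\in D$, such that every role edge with one end in $V_d$ has its other end in $V_d\cup Z\cup\{d\}$. ◀

We call the members of $D$ *roots*. Following Bednarczyk [2024], the restriction of $\mathcal J$ to $D$ is its *clearing*. We assume that $\mathcal A$ names at least one individual.

Now let $\mathcal T$ be tame and let $\mathcal I$ be a countermodel. Let $Z_0$ be the set of interpretations of the nominals of $\mathcal T$. If there is no critical bundle, put $Z=Z_0$. Otherwise take a core $Z\supseteq Z_0$ from Lemma 1 and fix substitutes. In both cases, **the bound on $|Z|$ does not depend on $\mathcal A$**. Define $D$ as in Definition 3.

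**The construction.** Each node $u$ of the new interpretation $\mathcal J$ has an *origin* $\bar u$ in $\mathcal I$, from which it copies its concept names and self-loops in $\Sigma$. We start with the restriction of $\mathcal I$ to $D$, in all names, where every element is its own origin.

To *join* $u$ to $v$ by an arc $(\beta,y)$ of $x$ means to add the directed roles in $\lambda_\beta(x,y)$ from $u$ to $v$.

For each root $d$ and each selected arc $(\beta,y)$ of $d$ with $y\notin D$, create a child with origin $y$ and join $d$ to it by that arc.

Every non-root $u$ will have its origin outside $Z$. Its *template* for a used bundle $\beta$ is $\bar u^\circ$ if $\beta$ is critical, and $\bar u$ otherwise. The node $u$ was created from an arc $(\gamma,\bar u)$ of some element $x_0$. Call $(\gamma^-,x_0)$ the *return arc* of $u$, and let $\kappa_u$ be its kind. We expand $u$ in three steps.

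1. For each used bundle $\beta$, collect the selected $\beta$-arcs of the template for $\beta$.
2. If $\gamma^-$ is used, account for the edge to the parent.
   - If $\gamma^-$ is not critical, discard the return arc, provided it was collected.
   - If $\gamma^-$ is critical, discard one collected arc of kind $\kappa_u$. If $x_0\in Z$ and $(\gamma^-,x_0)$ was collected, choose that one.
3. For each remaining arc $(\beta,y)$ with $y\in Z$, join $u$ by it to the root $y$. This is a *backlink*. For each remaining arc with $y\notin Z$, join $u$ by it to a new child with origin $y$.

The critical case of Step 2 is well defined. By (S1), $\bar u$ has a selected arc of kind $\kappa_u$, and so does $\bar u^\circ$ by (C1). If $x_0\in Z$ and $\bar u^\circ$ has the selected arc $(\gamma^-,x_0)$, then (C1) matches it with the return arc, so its kind is $\kappa_u$.

Step 2 also prevents a backlink in $\gamma^-$ from $u$ to its own parent. Hence no pair of nodes is joined twice in the same bundle.

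The limit $\mathcal J$ is $|Z|$-split, with $V_d$ the set of proper descendants of $d$. We define kinds of arcs in $\mathcal J$ using the types of origins.

**Lemma 2.** For every node $u$ and every kind $\kappa$ of a used bundle $\beta$:

- **(a)** $\#_{\mathcal J}(u,\kappa)\geq\min(m,\#_{\mathcal I}(\bar u,\kappa))$;
- **(b)** if $\#_{\mathcal I}(\bar u,\kappa)=0$, then $\#_{\mathcal J}(u,\kappa)=0$;
- **(c)** if $\beta$ is bounded and $\#_{\mathcal I}(\bar u,\kappa)<m$, then $\#_{\mathcal J}(u,\kappa)=\#_{\mathcal I}(\bar u,\kappa)$. ◀

*Proof.* Let $u$ be a non-root. Its templates have the same selected kinds as $\bar u$, with the same multiplicities. Its arc to the parent has kind $\kappa_u$, because $x_0$ has the type of the parent's origin. Thus $\#_{\mathcal J}(u,\kappa)$ is the number of selected arcs of $\bar u$ of kind $\kappa$, except that it is larger by one if $\kappa=\kappa_u$ and nothing was discarded. In that case the return arc is unselected, so $\#_{\mathcal I}(\bar u,\kappa)>m$. All three claims follow from (S1).

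Let $u$ be a root. Apart from reversed backlinks, its arcs correspond bijectively, preserving kinds, to a set of its arcs in $\mathcal I$ that includes the selected ones. This gives (a). A reversed backlink has a kind that already occurs at $u$ in $\mathcal I$, which gives (b).

For (c), suppose that a reversed backlink has kind $\kappa$ in a bounded bundle $\beta$. Then $\beta^-$ is used. Also $Z\neq\emptyset$, so $\mathcal T$ has a nominal. Hence $\beta^-$ is critical, and the backlink was copied from a substitute. By (C2), $\#_{\mathcal I}(u,\kappa)\geq m$, so (c) does not apply to this kind. ∎

**Lemma 3.** $\mathcal J$ is a model of $(\mathcal A,\mathcal T)$. ◀

*Proof.* The ABox holds because the clearing is an induced substructure of $\mathcal I$. Each role inclusion concerns a single bundle, and every nonempty label in $\mathcal J$ occurs in $\mathcal I$. So role inclusions hold too.

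For concept inclusions it suffices to prove the following for all nodes $u$:

- if $C$ occurs positively and $\bar u\in C^{\mathcal I}$, then $u\in C^{\mathcal J}$;
- if $C$ occurs negatively and $u\in C^{\mathcal J}$, then $\bar u\in C^{\mathcal I}$.

We use structural induction, treating all variants $\exists\mathfrak A_p.C$ of an automaton concept together. Concept names, Self concepts and Boolean operators are immediate. So are nominals, since elements of $Z$ are never copied.

*Number restrictions.* Self-loops are copied, so only arcs need counting. A positive $({\geq}n\ s).C$ is preserved by Lemma 2(a), since $m>n$. For a negative occurrence, suppose that $\bar u$ has fewer than $n$ $s$-successors in $C$. Consider the kinds whose label satisfies $s$ and whose type contains $C$. Each occurs equally often at $u$ and $\bar u$, by Lemma 2(b) if $n=1$ and by Lemma 2(c) if $n\geq2$. By induction, every $s$-arc from $u$ into $C^{\mathcal J}$ has such a kind. So $u$ also has fewer than $n$ such successors.

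*Negative automaton concepts.* Take a witnessing run in $\mathcal J$. We show backwards along it that each of its pairs $(v,p)$ has $\exists\mathfrak A_p.C\in\mathrm{tp}(\bar v)$. The last pair and the test steps follow from the structural induction. Self-loops are copied. For a step along an arc, Lemma 2(b) gives an arc of $\bar v$ with the same label and target type.

*Positive automaton concepts.* Suppose that $\bar u$ satisfies $\exists\mathfrak A_p.C$. We use an inner lexicographic induction on $(h,j,\ell)$, where

- $h$ is the number of states reachable from $p$, including $p$;
- $j$ is the number of edges on the branch from the root to $u$ that were created from arcs of critical bundles;
- $\ell$ is the length of a shortest witnessing run from $(\bar u,p)$ in $\mathcal I$.

No transition increases $h$. If $\ell=0$, apply the structural induction to $C$. Otherwise consider the first step of the run fixed in (S2), leading to state $p'$. If it is a test or follows a self-loop, it is available at $u$ and decreases $\ell$. So assume that it follows an arc $(\beta,y)$.

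If its transition lies on no cycle, Lemma 2(a) gives an arc of the same kind at $u$. The origin of its target satisfies $\exists\mathfrak A_{p'}.C$, and $h$ decreases.

If the transition lies on a cycle, then $\beta$ is starred, and by tameness it is not critical. The selected arc $(\beta,y)$ is therefore represented at $u$ in one of two ways.

- It leads to the root $y$ or to a child with origin $y$. Then $j$ does not increase, and $\ell$ decreases.
- It is the return arc and is represented by the edge to the parent $v$. If $u$ was created through a non-critical bundle, then $\bar v=y$, so $j$ stays the same and $\ell$ decreases. Otherwise $\bar v$ has the type of $y$, and $j$ decreases.

In every case we take one step in $\mathcal J$ and complete the run by the inner induction. ∎

**Lemma 4.** If $q$ is a UCQ, or if $\mathcal T$ has no critical bundle, then $\mathcal J\not\models q$. ◀

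*Proof.* Without critical bundles, $u\mapsto\bar u$ is a homomorphism from $\mathcal J$ to $\mathcal I$. Homomorphisms preserve path queries.

Now let $q$ be a UCQ, and suppose that one of its disjuncts has a match with image $U$. We construct a homomorphism $\eta$ from the restriction of $\mathcal J$ to $U\cup D$ into $\mathcal I$ that fixes $D$. This contradicts $\mathcal I\not\models q$.

Divide $U\setminus D$ into components connected by parent–child edges. Each component has a top node, and its nodes lie at most $R-1$ levels below the top. Map the top node to its origin. We continue downwards, maintaining
$$\bar u\preceq_{R-i}\eta(u)$$
for each node $u$ that lies $i$ levels below the top.

Let $x$ be a template of such a node. By (C1), $x\preceq_{R-i}\eta(u)$, and $R-i\geq1$. Consider the $j$-th selected arc of $x$.

- If it created a child $v$ of $u$ in the component, put $\eta(v)=\eta(u)\cdot j$. This preserves the edge and the invariant.
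- If it created a backlink to $z\in Z$, then $\eta(u)\cdot j=z$, with the same label. So the backlink is preserved.

The invariant also preserves concept names and self-loops. The only remaining edges lie in the clearing or join a top node to a parent that is a root. Both sorts were copied from edges between the corresponding origins. ∎

## 6 Summaries of Split Models

The next lemma does not need tameness.

**Lemma 5.** Fix a ZOIQ-TBox $\mathcal T$, a path query $q$ and a number $N$. Deciding whether an input ABox has an $N$-split countermodel is in NP. ◀

*Proof.* Give every subconcept a name, and move the target of each automaton concept into a final test. This only expands models by definable concept names. Now $\mathcal T$ consists of role inclusions, inclusions between names, and definitions $A\equiv C$ in which $C$ applies one constructor to names. Call the definitions $A\equiv\exists\mathfrak A.\top$ *global* and all other axioms *local*. Regard role atoms of $q$ as automata with one transition. Let $k\geq1$ bound the number of variables in $q$.

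A *piece* is a structure over the concept and role names of $\mathcal T$ and $q$ with a list of at most $N+1$ *boundary* elements. Its other elements are *interior*. A piece is *sound* if it satisfies the role inclusions and its interior elements satisfy the other local axioms, with all nominals false in the interior.

The *profile* of a tuple of distinct interior elements records their concept names. For all elements $e,e'$ of the tuple or the boundary, and all states $p,p'$ of each automaton, it also records

- whether a run inside the piece leads from $(e,p)$ to $(e',p')$;
- whether a run inside the piece leads from $(e,p)$ to a final state.

The *summary* of a piece consists of:

1. the structure induced on its boundary;
2. for each boundary element and each restriction $({\geq}n\ s).B$, the number of its interior $s$-successors in $B$, capped at $n$;
3. the set of profiles of tuples of length at most $k$, including the empty tuple.

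There are finitely many summaries. The set $\mathbf S$ of summaries of sound pieces does not depend on the ABox, so it can be built into the algorithm.

> **Procedure 1.** *Input:* an ABox $\mathcal A$.
>
> 1. Guess a clearing $D$, an assignment of the individual names to it, and a set $Z\subseteq D$ as in Definition 3.
> 2. For each $d\in D$, guess a summary in $\mathbf S$ whose boundary agrees with the clearing on $Z\cup\{d\}$.
> 3. Check $\mathcal A$ and the local axioms at the roots.
> 4. Check the global axioms, and check that $q$ has no match.
> 5. Accept if all checks succeed.

The guesses have polynomial size. Choose any sound pieces realising the guessed summaries, and glue them to the clearing with disjoint interiors. This gives an $N$-split interpretation $\mathcal J$. We show that the checks about $\mathcal J$ can be decided in polynomial time from the guesses alone.

Local axioms hold at interior elements, because all neighbours of such an element lie in its piece. At a root, a number restriction is evaluated by adding the counts in the summaries to the count in the clearing. The rest of Step 3 is read from the clearing.

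For Step 4, suppose that at most $k$ interior elements are specified by their pieces and by one joint profile per piece. A run can enter or leave the interior of a piece only through its boundary. Form a graph on the pairs (element, state), where the element is a root or a specified element. Its edges are the steps in the clearing and the runs recorded in the profiles. Runs in $\mathcal J$ between these pairs correspond exactly to paths in this graph. A final state is reachable in $\mathcal J$ exactly if the graph leads to a pair that is final or is recorded as reaching a final state.

The global axioms are therefore decided by graph reachability, once for each root and once for each one-element profile of each piece. To evaluate $q$, enumerate all ways to distribute and identify its variables among roots and interiors, together with profiles for the resulting tuples. There are polynomially many choices, and each is checked by reachability.

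Thus every accepted guess describes a countermodel. Conversely, the clearing and the pieces $V_d\cup Z\cup\{d\}$ of an $N$-split countermodel give an accepted guess. ∎

## 7 Deciding Query Entailment

**Theorem 1.** UCQ entailment over tame ZOIQ is decidable, and it is coNP-complete in data complexity. In particular, this holds for ALCHOIQb. ◀

*Proof.* By Lemmas 1, 3 and 4, a number $N$ is computable from $\mathcal T$ and $q$ such that every ABox with a countermodel has an $N$-split one. Lemma 5 gives the upper bound. Hardness is due to Schaerf [1993].

For decidability with $\mathcal T$ and $q$ in the input, recall the form of the countermodels from Section 5. They are forests with computable bounds on the number of roots and on branching. Their additional edges are self-loops, edges in the clearing and backlinks. All edges can thus be stored in finitely many node labels. Reachability is definable in monadic second-order logic, so the knowledge base and the negated query translate effectively into a sentence of that logic over labelled trees. Its satisfiability is decidable [Rabin, 1969]. ∎

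Our bound on $N$ grows like the Ackermann function in $\mathcal T$ and $q$, so the procedure is not meant to be practical.

**Theorem 2.** Entailment of path queries is coNP-complete in data complexity for ZOIQ-TBoxes without critical bundles. In particular, this holds for ZIQ, ZOQ and ZOI. ◀

*Proof.* Apply Lemmas 3, 4 and 5, with $N$ the number of nominals in $\mathcal T$. Hardness is as before. ∎

We turn to OWL 2. In SROIQ, a role is *non-simple* if the role axioms imply it from a proper role chain, as they do for transitive roles. View each disjunct of a query as an undirected multigraph whose edges are its binary atoms, with a separate vertex for each occurrence of an individual name.

**Corollary 1.** UCQ entailment over SROIQ is coNP-complete in data complexity, provided that non-simple roles occur neither on cycles of the query nor in negative ABox assertions. ◀

*Proof.* For each non-simple role $r$ of a SROIQ-TBox, there is an NFA $\mathfrak A_r$ accepting exactly the role chains that imply $r$ [Horrocks et al., 2006]. Replace $r$ by $\mathfrak A_r$ in the query and in all negative occurrences of $\exists r.C$. Delete the role inclusions with a non-simple right side. The remaining role axioms are expressible with Self concepts and simple roles. The universal role becomes the path $h\cdot h^-$, with $\top\sqsubseteq\exists h.\{o\}$ for fresh $h$ and $o$.

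A countermodel of the original problem gives one of the new problem. Conversely, interpret each non-simple $r$ as the relation defined by $\mathfrak A_r$. This turns a new countermodel into an original one. The new TBox is independent of the ABox and has no starred bundle.

It remains to remove the automata from the query. An automaton atom lies on no cycle, so its disjunct has the form $q_1\wedge\mathfrak A(t,t')\wedge q_2$, where $(q_1,t)$ and $(q_2,t')$ share no variables. With fresh names, add the axioms $\neg X\sqsubseteq X'$ and $X\sqsubseteq\forall\mathfrak A.Y$, and replace the disjunct by
$$(q_1\wedge X'(t))\ \vee\ (Y(t')\wedge q_2).$$
Under these axioms, a match of the old disjunct gives a match of a new one. Conversely, given an old countermodel, let $X$ be the set of values of $t$ for which $q_1$ has a match, let $X'$ be its complement, and let $Y$ be the set of its $\mathfrak A$-successors. This is a new countermodel.

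The added automaton occurs negatively, so no bundle becomes starred. Repeating the step gives a tame TBox and a UCQ, and Theorem 1 applies. ∎

## 8 Application: Closed Predicates

A *closed* concept or role name must be interpreted exactly as asserted in the ABox. Closed predicates make querying coNP-hard even for very weak DLs [Franconi et al., 2011]. The coNP upper bound survives for UCQs over ALCHI [Lutz et al., 2019] and for instance queries over ALCHOIQ [Lukumbuzya et al., 2024]. For UCQs with inverses and functionality, it fails badly.

Enumerate the pairs $0\leq a\leq b$ as $(a_i,b_i)_{i\geq0}$, ordered first by $b$ and then by $a$. Note that $b_i\leq i$, and that $b_i<i$ for $i\geq2$.

For $w\in\{0,1\}^*$, put $n=|w|+2$ and let $\gamma_0\dots\gamma_n$ be the word $\triangleright\,\mathsf{start}\,w\,\square$. The ABox $\mathcal A_w$ has individuals $c_0,\dots,c_n$. It contains $\mathrm{Zero}(c_0)$, the assertions $f(c_i,c_{i+1})$ for $i<n$, and for all $i\leq n$ the assertions
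$$\mathrm{Cl}(c_i),\qquad l(c_i,c_{a_i}),\qquad r(c_i,c_{b_i}),\qquad \mathrm{In}_{\gamma_i}(c_i).$$

**Theorem 3.**

1. Fix a TBox that remains tame when a nominal is added, a UCQ and a finite set of closed names. Then entailment is primitive recursive in the ABox.
2. A language $L\subseteq\{0,1\}^*$ is primitive recursive if and only if there are an ALCIF-TBox $\mathcal T$ and a UCQ $q$ such that, with only $\mathrm{Cl}$ closed,
$$w\in L\iff(\mathcal A_w,\mathcal T)\models q.$$
One functional role suffices. ◀

*Proof of Part 1.* Add the closed names to $\Sigma$, and define critical bundles as if $\mathcal T$ had a nominal. Repeat Section 5 with all named elements in $Z_0$. Origins and templates of non-roots lie outside $Z_0$, so they occur in no closed predicate. Hence $\mathcal J$ respects the closed names. By Lemma 1, its number of roots has a primitive recursive bound. The decision procedure from Theorem 1 is primitive recursive in that bound and the ABox. ∎

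*Proof of Part 2.* Part 1 gives the "if" direction. For the converse, we force every countermodel to consist of an initial segment of the enumeration of pairs, and we write a computation on it.

**The machine.** Take a deterministic Turing machine deciding $L$ in primitive recursive time. Its tape initially holds $\gamma_0\dots\gamma_n$ followed by blanks $\square$, where $\mathsf{start}$ marks the head in the initial state. We assume that the head never visits position $0$, that it does not move in the first step, and that halting configurations repeat.

Let *entry* $(a,b)$ be the content of position $a$, including any head state, after $\max(0,b-2)$ steps. If $a=0$ or $a\geq b-1$, this is the initial content. Otherwise it is a fixed function $\delta$ of the entries $(a-1,b-1)$, $(a,b-1)$ and $(a+1,b-1)$.

Put $F_0(i)=i+1$ and $F_{j+1}(i)=F_j^{\,i+1}(i)$. Every primitive recursive function is bounded on arguments $\geq2$ by some $F_k$ (see [Schmitz, 2016]). So we can fix $k\geq1$ such that, whenever $w\notin L$, some entry $(a_M,b_M)$ with $n\leq M\leq F_k(n)$ contains the rejecting state.

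**The TBox.** It contains
$$\top\sqsubseteq({\leq}1\ f).\top\sqcap\exists l.\top\sqcap\exists r.\top\sqcap\exists p_1.\top\sqcap\dots\sqcap\exists p_k.\top,$$
$$\neg\mathrm{Cl}\sqsubseteq\exists f^-.\top\sqcap\mathrm{In}_\square .$$
For the possible entries $\gamma$, it has pairwise disjoint concepts $T_\gamma$. Those with an accepting state are empty. Every element without an $f$-successor belongs to some $T_\gamma$ with a rejecting state. We also name the complements of concept names, so that they can occur in the query.

**The query.** A term such as $lx$ stands for an existentially quantified $l$-successor of $x$. Equalities are eliminated by substitution. Define the positive formulas
$$\begin{aligned}
x<y&:=\exists z\,(lz=x\wedge f(rz,y)),\\
x\prec y&:=rx<ry\ \vee\ (rx=ry\wedge lx<ly),\\
x\mathbin{\#}y&:=x\prec y\vee y\prec x.
\end{aligned}$$
For $0\leq j\leq k$, let $y\trianglelefteq_j x$ say that $x$ and $y$ lie outside $\mathrm{Cl}$ and that $(p_1y,\dots,p_jy)$ is lexicographically at most $(p_1x,\dots,p_jx)$. This is a positive formula in $=$ and $\prec$.

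The query is the union of the following forbidden patterns.

- **(Q1)** $x\prec x$; $\ f(x,x)$; $\ f(x,y)\wedge y\prec x$.
- **(Q2)** $f(x,y)$ together with one of
$$lx\prec rx\ \wedge\ \big(ry\mathbin{\#}rx\ \vee\ \exists z\,(f(lx,z)\wedge ly\mathbin{\#}z)\big),$$
$$lx=rx\ \wedge\ \exists z\,\big((\mathrm{Zero}(z)\wedge ly\mathbin{\#}z)\vee(f(rx,z)\wedge ry\mathbin{\#}z)\big).$$
- **(Q3)** $p_jx\trianglelefteq_{j-1}x$, for $1\leq j\leq k$.
- **(Q4)** $lx\trianglelefteq_kx$; $\ rx\trianglelefteq_kx$; $\ f(y,x)\wedge y\trianglelefteq_kx$.
- **(Q5)** $\mathrm{In}_\gamma(lx)\wedge(\mathrm{Zero}(lx)\vee lx=rx\vee f(lx,rx))\wedge\neg T_\gamma(x)$.
- **(Q6)** For all entries $\alpha_1,\alpha_2,\alpha_3$,
$$f(ly_1,lx)\wedge ly_2=lx\wedge f(lx,ly_3)\wedge\bigwedge_{i=1}^3\big(f(ry_i,rx)\wedge T_{\alpha_i}(y_i)\big)\wedge\neg T_{\delta(\alpha_1,\alpha_2,\alpha_3)}(x).$$

**If there is a countermodel, then $w\notin L$.** Fix one $l$-, $r$- and $p_j$-successor for each element. Call a sequence $c_0,\dots,c_M$ extending the ABox individuals *correct* if it is an $f$-path with edges $l(c_i,c_{a_i})$ and $r(c_i,c_{b_i})$. The ABox itself is correct.

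In a correct sequence, $c_a<c_b$ holds whenever $a<b\leq b_M$, as witnessed by the pair $(a,b-1)$. Hence $c_i\prec c_j$ holds for all $i<j\leq M$. By (Q1), the elements of $S=\{c_0,\dots,c_M\}$ are distinct. We order $S$ by indices.

Suppose that the complement $O$ of $S$ is nonempty. It is disjoint from $\mathrm{Cl}$, since that concept is closed. We construct nonempty sets $O=O_0\supseteq\dots\supseteq O_k$ such that
$$y\trianglelefteq_jx\quad\text{for all }y\in O\text{ and }x\in O_j.\tag{$*$}$$
For $j=0$ this is immediate. Given $O_{j-1}$, property $(*)$ and (Q3) force $p_jx\in S$ for every $x\in O_{j-1}$. Let $O_j$ consist of those $x\in O_{j-1}$ for which $p_jx$ is largest.

To check $(*)$, take $y\in O$ and $x\in O_j$. If $y\in O_j$, their first $j$ pointers agree. Otherwise $y\in O_{i-1}\setminus O_i$ for some $i\leq j$. Then their first $i-1$ pointers agree and $p_iy\prec p_ix$.

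Take $x\in O_k$. By $(*)$ and (Q4), the elements $lx$ and $rx$ and every $f$-predecessor of $x$ lie in $S$. A predecessor exists, and by functionality it is $c_M$. The formula $\#$ holds between any two distinct elements of $S$, and $b_M<M$. So (Q2) forces $lx=c_{a_{M+1}}$ and $rx=c_{b_{M+1}}$. Thus $x$ extends the correct sequence.

We obtain either an infinite correct sequence or a finite one that exhausts the domain. By (Q5), (Q6) and induction, each $c_i$ carries the true entry $(a_i,b_i)$. In the infinite case every configuration appears and none is accepting. In the finite case (Q1) leaves the last element without an $f$-successor, so its entry is rejecting. In both cases $w\notin L$.

**If $w\notin L$, then there is a countermodel.** Choose $M$ with $n\leq M\leq F_k(n)$ and a rejecting entry $(a_M,b_M)$. On $\{0,\dots,M\}$, interpret $f$, $l$, $r$ and the concepts in the intended way. Let every $p_j$ send $0,\dots,n$ to $0$.

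The remaining pointers are defined by nested blocks. A block of level $0$ starting after $i$ is $\{i+1\}$. A block of level $j+1$ starting after $i$ consists of $i+1$ consecutive blocks of level $j$, on which $p_{k-j}$ takes the values $i,i-1,\dots,0$ in turn. By induction, a block of level $j$ starting after $i$ ends at $F_j(i)$. We use the block of level $k$ starting after $n$, truncated at $M$.

The tuples $(p_1x,\dots,p_kx)$ strictly decrease in the lexicographic order for $x>n$. For these $x$, the elements $lx$, $rx$ and $x-1$ all precede $x$, so (Q4) has no match. The element $p_jx$ precedes the block of elements that share the first $j-1$ pointers of $x$. It therefore lies in $\mathrm{Cl}$ or has a larger prefix, so (Q3) has no match either. Finally, $\prec$ is the true order and all entries are correct. Hence the other patterns have no match, and the TBox is satisfied. ∎

Without the closure of $\mathrm{Cl}$, each of these TBoxes and queries has data complexity in coNP by Theorem 1. So the coNP bound really depends on keeping the ABox individuals out of the set $Z_0$ from which the core grows.
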